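\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Ramsey numbers of trees versus odd cycles: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brennan proved that $R(T_n, C_m) = 2n-1$ whenever $T_n$ is a tree on $n$ vertices, $m \ge 3$ is odd and $n \ge 25m$. Later proofs cover a wider range, but they rest on H\"aggkvist's theorem on paths versus complete bipartite graphs, the dense Loebl--Koml\'os--S\'os theorem or the Erd\H{o}s--S\'os theorem. We give a short proof, valid for $n \ge 24m$, that uses no outside result. It consists of greedy embeddings and one edge count, applied to the vertices that can be reached from a vertex of large degree by a path of length one or three.
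\end{abstract}

\maketitle

\section{Introduction}

For graphs $F$ and $K$, the Ramsey number $R(F,K)$ is the least $N$ such that every graph on $N$ vertices contains $K$ or has $F$ in its complement. We write $T_n$ for an arbitrary tree on $n$ vertices and $C_m$ for the cycle of length $m$. A special case of a theorem of Chv\'atal \cite{chvatal} is that $R(T_n,C_3) = 2n-1$. Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{befrs} obtained the same value for every odd $m$ when $n \ge 756m^{10}$, and asked how far this threshold can be lowered. The first linear bound is due to Brennan.

\begin{theorem}[Brennan \cite{brennan}]\label{thm:brennan}
If $m \ge 3$ is odd and $n \ge 25m$, then $R(T_n,C_m) = 2n-1$.
\end{theorem}

Brennan's proof is a stability argument. With the Erd\H{o}s--Gallai path theorem \cite{eg}, a lemma on splitting trees and several embedding procedures, it shows that a counterexample must resemble $K_{n-1,n-1}$.

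Two shorter proofs followed. Fan and Lin \cite{fl} reached $n \ge 4m-8$ by applying H\"aggkvist's theorem on paths versus complete bipartite graphs \cite{haggkvist} in $(m-1)/2$ successive attempts to embed the tree, and then threading a cycle through the vertices at which the attempts fail. Huang, Zhang and Chen \cite{hzc1} reached $n \ge 2m-4$ by combining H\"aggkvist's theorem with a tree embedding theorem of Dobson \cite{dobson} and Bondy's pancyclicity theorem \cite{bondy}. Lin and You \cite{ly} then used the dense Loebl--Koml\'os--S\'os theorem to find the exact threshold for large $m$, and the problem has now been solved completely.

\begin{theorem}[Huang, Zhang and Chen \cite{hzc2}]\label{thm:hzc}
If $m \ge 3$ is odd, $n \ge 2$ and the smaller color class of $T_n$ has $p$ vertices, then $R(T_n,C_m) = \max\{2n-1,\, m+p-1\}$.
\end{theorem}

The proof of Theorem \ref{thm:hzc} opens with an edge count of Zhang, Broersma and Chen \cite{zbc}, which already gives Theorem \ref{thm:brennan}. That deduction takes only a few lines, because the work is done by the Erd\H{o}s--S\'os theorem (see \cite{rs} for a short proof) and by theorems of Brandt \cite{brandt} and of Erd\H{o}s and Gallai \cite{eg} on cycle lengths.

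Our purpose is to show that Theorem \ref{thm:brennan} needs none of these tools and no stability analysis. We prove the following statement from first principles.

\begin{theorem}\label{thm:main}
If $m \ge 3$ is odd and $n \ge 24m$, then $R(T_n,C_m) = 2n-1$.
\end{theorem}

Only the proof is new. Like the proofs in \cite{brennan, fl, hzc1}, it starts from a vertex $v$ of degree at least $n$. Those proofs go on to find further vertices with large neighborhoods. We keep the single vertex $v$ and study the ends of the short odd paths leaving it. Two other ideas are borrowed. The embedding in Claim \ref{cl:reach}, which places one color class of the tree at a time, is a variant of the final step in \cite{brennan} and \cite{fl}. Growing a path in a subgraph of large minimum degree and closing it through a nearby root is a familiar device, used for instance by Bondy and Simonovits \cite{bs}.

Section 2 proves three standard facts, and Section 3 proves the upper bound in Theorem \ref{thm:main}. The lower bound is the usual one: $K_{n-1,n-1}$ has no odd cycle, and both components of its complement are too small to contain $T_n$.

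\section{Preliminaries and Lemmas}

Graphs are finite and simple, and have at least one vertex. We write $\overline{G}$ for the complement of $G$, $\delta(G)$ for its minimum degree and $N(v)$ for the neighborhood of $v$ in $G$. For disjoint $X, Y \subseteq V(G)$, the number of edges of $G$ between $X$ and $Y$ is $e(X,Y)$. A path has distinct vertices, and its length is its number of edges. Throughout, $n \ge 2$ and $T_n$ has color classes $P$ and $Q$, of sizes $p \le q$.

The first lemma is the greedy embedding of a tree.

\begin{lemma}\label{lem:greedy}
A graph $H$ contains $T_n$ if either
\begin{enumerate}
\item[(a)] $\delta(H) \ge n-1$, or
\item[(b)] there are disjoint nonempty sets $X, Y \subseteq V(H)$ such that each vertex of $X$ has at least $q$ neighbors in $Y$ and each vertex of $Y$ has at least $p$ neighbors in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $T_n$ one vertex at a time, in an order in which each vertex after the first has exactly one earlier neighbor. In (a), the image of that neighbor has at most $n-2$ occupied neighbors, so it has a free one. In (b), send $P$ to $X$ and $Q$ to $Y$. Fewer than $p$ vertices of $X$ are occupied when a vertex of $P$ is to be placed, and fewer than $q$ vertices of $Y$ when a vertex of $Q$ is to be placed, so again there is a free neighbor.
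\end{proof}

The other two lemmas follow by deleting vertices.

\begin{lemma}\label{lem:count}
Suppose that $\overline{G}$ does not contain $T_n$, and let $a, b \ge 0$ be integers. If $X, Y \subseteq V(G)$ are disjoint, $|X| = p+a-1$ and $|Y| = q+b-1$, then $e(X,Y) \ge ab$.
\end{lemma}

\begin{proof}
We use induction on $a+b$, and may assume that $a, b \ge 1$. By Lemma \ref{lem:greedy}(b) applied to $\overline{G}$, in $G$ some vertex of $X$ has at least $b$ neighbors in $Y$, or some vertex of $Y$ has at least $a$ neighbors in $X$. Deleting that vertex gives $e(X,Y) \ge b + (a-1)b$ or $e(X,Y) \ge a + a(b-1)$, respectively.
\end{proof}

\begin{lemma}\label{lem:core}
If $m \ge 1$, then every graph $F$ with at least $m|V(F)|$ edges has a subgraph $H$ with $\delta(H) > m$.
\end{lemma}

\begin{proof}
Take a subgraph $H$ with at least $m|V(H)|$ edges and as few vertices as possible. It has more than one vertex, and deleting a vertex of degree at most $m$ would leave a smaller such subgraph.
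\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be a graph on $2n-1$ vertices whose complement does not contain $T_n$. We must find a $C_m$ in $G$. By Lemma \ref{lem:greedy}(a), some vertex $v$ has degree at most $n-2$ in $\overline{G}$, so $S = N(v)$ has at least $n$ vertices. Since $\overline{G}$ contains no $K_n$, the set $S$ spans an edge of $G$, which forms a triangle with $v$. We may therefore assume that $m \ge 5$.

Let $A$ be the set of vertices joined to $v$ by a path of length $1$ or $3$ in $G$, and let $B = V(G) \setminus (A \cup \{v\})$. Thus $S \subseteq A$ and $v \notin A$.

The plan is as follows. The set $B$ is small, since otherwise $T_n$ can be placed in $\overline{G}$ directly. Hence $A$ is much larger than $T_n$, which forces many edges between $S$ and $A$. We then leave $v$ along an odd path into $A$, take an odd number of steps along these edges to arrive in $S$, and return to $v$.

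\begin{claim}\label{cl:reach}
$|B| < p$.
\end{claim}

\begin{proof}
Let $I$ be the set of vertices of $S$ with no neighbor in $S$. No vertex $w \in B$ is adjacent to a vertex $s \in S \setminus I$, because $s$ has a neighbor $s' \in S$ and $v s' s w$ would be a path of length $3$.

Suppose that $|B| \ge p$. Place $P$ on distinct vertices of $I \cup B$, using $B$ only after $I$ is full. At least $n-p = q$ vertices of $S$ remain free, and we place $Q$ on $q$ of them. If $B$ was not used, then $P$ lies in $I$, which sends no edge to $S$. If $B$ was used, then $Q$ lies in $S \setminus I$, which sends no edge to $I \cup B$. Either way we have embedded $T_n$ in $\overline{G}$, a contradiction.
\end{proof}

\begin{claim}\label{cl:dense}
$G$ has a bipartite subgraph $H$ with parts $X' \subseteq S$ and $Y' \subseteq A$ such that $\delta(H) > m$.
\end{claim}

\begin{proof}
Let $k = \lceil n/4 \rceil$, so that $k \ge 6m$ and $2k-2 < n/2 \le q$. We have $|S| \ge n \ge p+k-1$, and Claim \ref{cl:reach} gives
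$$|A| = 2n-2-|B| \ge n+q-1 \ge n+2k-2.$$
We can therefore choose $X \subseteq S$ with $|X| = p+k-1$, and then $Y \subseteq A \setminus X$ with $|Y| = q+k-1$. Since $|X \cup Y| = n+2k-2 < 6k$, Lemma \ref{lem:count} gives
$$e(X,Y) \ge k^2 \ge 6mk > m\,|X \cup Y|.$$
Now apply Lemma \ref{lem:core} to the bipartite graph formed by the edges between $X$ and $Y$.
\end{proof}

Choose $y \in Y'$ and a path of length $1$ or $3$ from $v$ to $y$. This path has fewer than $m$ vertices. Extend it beyond $y$ along edges of $H$ until it has exactly $m$ vertices. This is possible because the current end always has more than $m$ neighbors in $H$, and so has one that is not yet on the path.

The resulting path has even length $m-1$ and the initial path had odd length, so we took an odd number of steps in $H$. The path therefore ends in $X' \subseteq N(v)$, and the edge back to $v$ completes a $C_m$. Theorem \ref{thm:main} follows. \qed

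\section{Conclusions and Future Work}

The proof also locates the cycle. The vertex $v$ may be any vertex of degree at least $n$, and the two claims do not use the parity of $m$. For even $m \ge 4$, the last step works if we start with an edge from $v$ to $X'$. Hence, if $G$ has $2n-1$ vertices and $\overline{G}$ omits some tree on $n$ vertices, then every vertex of degree at least $n$ in $G$ lies on a cycle of each length $m$ with $3 \le m \le n/24$.

We chose the constant $24$ to keep the count short, and the range of Theorem \ref{thm:main} is narrower than those in \cite{fl, hzc1, hzc2}. It would be interesting to find an equally direct argument for the whole range $n \ge \lceil (2m-1)/3 \rceil$ given by Theorem \ref{thm:hzc}, or for the sparse connected graphs treated in \cite{befrs, fl}.

\begin{thebibliography}{99}

\bibitem{bondy} J. A. Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B \textbf{11} (1971), 80--84.

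\bibitem{bs} J. A. Bondy and M. Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 97--105.

\bibitem{brandt} S. Brandt, \emph{A sufficient condition for all short cycles}, Discrete Appl. Math. \textbf{79} (1997), 63--66.

\bibitem{brennan} M. Brennan, \emph{Ramsey numbers of trees versus odd cycles}, Electron. J. Combin. \textbf{23}(3) (2016), P3.2; arXiv:1511.07541.

\bibitem{befrs} S. A. Burr, P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, \emph{Ramsey numbers for the pair sparse graph--path or cycle}, Trans. Amer. Math. Soc. \textbf{269} (1982), 501--512.

\bibitem{chvatal} V. Chv\'atal, \emph{Tree-complete graph Ramsey numbers}, J. Graph Theory \textbf{1} (1977), 93.

\bibitem{dobson} E. Dobson, \emph{Constructing trees in graphs whose complement has no $K_{2,s}$}, Combin. Probab. Comput. \textbf{11} (2002), 343--347.

\bibitem{eg} P. Erd\H{o}s and T. Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

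\bibitem{fl} C. Fan and Q. Lin, \emph{Asymptotically optimal Ramsey goodness of sparse graphs versus odd cycles and paths}, arXiv:2507.11835 (2025).

\bibitem{haggkvist} R. H\"aggkvist, \emph{On the path-complete bipartite Ramsey number}, Discrete Math. \textbf{75} (1989), 243--245.

\bibitem{hzc1} T. Huang, Y. Zhang and Y. Chen, \emph{A note on tree-cycle Ramsey numbers}, Bull. Aust. Math. Soc. (2026), published online; arXiv:2607.17831.

\bibitem{hzc2} T. Huang, Y. Zhang and Y. Chen, \emph{All Ramsey numbers for trees versus odd cycles}, arXiv:2612.19879 (2026).

\bibitem{ly} Q. Lin and C. You, \emph{The Ramsey threshold for trees versus odd cycles}, arXiv:2609.00944 (2026).

\bibitem{rs} O. Riordan and A. Scott, \emph{A short proof of the Erd\H{o}s--S\'os conjecture}, arXiv:2609.15893 (2026).

\bibitem{zbc} Y. Zhang, H. Broersma and Y. Chen, \emph{On fan-wheel and tree-wheel Ramsey numbers}, Discrete Math. \textbf{339} (2016), 2284--2287.

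\end{thebibliography}

\end{document}
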